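# Zonotopes and the multiplicities of the equivariant index for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a linear action of a torus, De Concini, Procesi and Vergne expressed the multiplicities of the index of a transversally elliptic operator as limits of piecewise polynomial functions at lattice points. Vergne extended their formula to connected compact groups acting on manifolds. We prove a formula for every compact Lie group, connected or not, and we determine its exact range. The quasi-polynomial read at a point $\xi$ gives the correct value at $\lambda$ whenever $\lambda-\xi$ lies in an explicit polyhedron, cut out by the zonotopes of the isotropy weights. For every action, each regular displacement outside this polyhedron makes the formula fail for some symbol.

## Introduction

### 0.1. Motivations

Let a compact Lie group $G$ act on a manifold $M$, and let $\Sigma$ be a transversally elliptic symbol [At]. Each irreducible representation $\pi$ has a finite multiplicity $\operatorname{ind}_m(\Sigma)(\pi)$ in the index of $\Sigma$. The formulae of [BV] and [PV] describe the character of the index near each point of $G$. The problem is to recover the multiplicities from these local data.

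De Concini, Procesi and Vergne [DPV1] solved it for a torus acting linearly on a vector space. Their formula has one term for each element $g$ of a finite set of *vertices*. One takes the infinitesimal index [DPV2] of the Chern character $\operatorname{ch}_g(\Sigma)$, applies a Todd operator, and passes to the limit at a lattice point from an adjacent alcove. Vergne [V2] extended this to connected compact groups and arbitrary manifolds, replacing the Todd operator by the truncated Taylor series of the equivariant $\hat A$ class. Hers is the most general earlier result known to us, and we use her truncation throughout.

We address two further questions. The first is to remove the connectedness of $G$. One can induce to a unitary group one representation at a time, but this does not describe the dependence on $\pi$.

The second is to find how far from an alcove its quasi-polynomial remains correct. For vector partition functions, the domain of validity is a chamber enlarged by a zonotope [DM], [SV1]. Similar enlargements hold for the deconvolution of Box splines [V1], [Le], and therefore for linear torus actions. Related results for Riemann–Roch characters are in [P2] and [SV2]. We know of no determination of the range for general symbols on manifolds.

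### 0.2. Summary of results

Fix a maximal torus $T$ of $G$ and a system of positive roots. Their common normalizer $N$ meets every component of $G$. For $s\in N$, let $S$ be the identity component of $T^s$ and let $\Lambda\subset\mathfrak s^*$ be its weight lattice.

We attach to $\Sigma$ a function $m_s(\Sigma)$ on $\Lambda$. At a dominant weight fixed by $s$, it is the trace of $s$ on the highest weight vectors of that weight in the index. These traces determine all multiplicities. If $G$ is connected, $m_1(\Sigma)$ is the multiplicity function, extended by antisymmetry under the shifted action of the Weyl group.

For each regular $\xi\in\mathfrak s^*$, the infinitesimal index produces a function $Q_s^\xi(\Sigma)$ on $\Lambda$. It is a finite sum of polynomials multiplied by characters, and depends only on the alcove of $\xi$. For $p\in M$, let $X_p$ be the list of nonzero weights of the stabilizer $\mathfrak s_p$ in $T_pM\otimes\mathbb C$, and let $Z(X_p)$ be its zonotope. Put
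$$P_s=\{v\in\mathfrak s^*:\ v|_{\mathfrak s_p}\in Z(X_p)\text{ for every }p\in M\text{ fixed by an element of }sS\}.$$
Our main result, Theorem 5.1, states that for every regular $v$,
$$\Big(m_s(\Sigma)(\lambda)=Q_s^{\lambda-v}(\Sigma)(\lambda)\ \text{ for all }\Sigma\text{ and all }\lambda\in\Lambda\Big)\iff v\in P_s .$$

If the generic stabilizer in $T$ is finite, which can always be arranged without changing the index, then $P_s$ is a neighborhood of $0$. The formulae of [DPV1] and [V2] concern connected groups and the limit $v\to0$.

### 0.3. Outline of the article

- In Part 1 we treat abelian groups, replacing the cotangent bundle by an arbitrary almost complex manifold. We cut a symbol into locally free pieces and pieces of a single weight along a fixed submanifold. Each piece of the second kind is polarized so that it contributes neither at $\xi$ nor at $\lambda$. No Box spline identity is needed.

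- In Part 2 we reduce an arbitrary compact group to its Cartan subgroups, in the sense of Segal [Se]. We then construct symbols for which the formula fails outside $P_s$.

The cutting procedure descends from Atiyah's pushed symbols [At], [P3], from Paradan's localization [P1], and from the cobordisms of [GGK]. Vanishing by weight estimates is a familiar step in proofs that quantization commutes with reduction; see [Te] and [SV2].

## 1. Notations and preliminaries

Let $A$ be a compact abelian Lie group with identity component $S$, and fix $s\in A$. We write $t^\lambda$ for the character of $S$ given by $\lambda\in\Lambda\subset\mathfrak s^*$, so that $(e^x)^\lambda=e^{i\langle\lambda,x\rangle}$. Both $S$ and $\mathfrak s^*/\Lambda$ are given volume $1$. Translation by $a\in\Lambda$ is denoted by $\mathsf T_a$.

A finite list $X$ of linear forms has zonotope $Z(X)=\sum_{a\in X}[0,1]a$. Its support function is
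$$n_X(\gamma)=\max_{v\in Z(X)}\langle v,\gamma\rangle=\sum_{a\in X}\max(0,\langle a,\gamma\rangle).$$

Let $Y$ be an almost complex $A$-manifold. For $y\in Y$, let $X_y$ be the list of nonzero weights of $\mathfrak s_y$ in the complex space $T_yY$. We assume that only finitely many stabilizers $A_y$ and lists $X_y$ occur. The set $Y_s=\bigcup_{g\in sS}Y^g$ is closed and invariant.

**Definition 1.1.** A point of $\mathfrak s^*$ is *regular* if it lies outside $\Lambda+\mathfrak s_y^\perp$ whenever $\mathfrak s_y\ne0$. An *alcove* is a connected component of the regular set. A *vertex* is an element of $sS$ fixing some $y$ with $\mathfrak s_y=0$. The vertices form a finite set $\mathcal V$. For $K\subset Y$, put
$$P(K)=\{v\in\mathfrak s^*:\ v|_{\mathfrak s_y}\in Z(X_y)\text{ for all }y\in K\}.$$

If $y'$ is near the orbit of $y$, then $\mathfrak s_{y'}\subset\mathfrak s_y$, and $X_{y'}$ consists of the nonzero restrictions of elements of $X_y$. Hence $P(U)=P(K)$ for a sufficiently small invariant neighborhood $U$ of $K$.

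We follow the sign conventions of [DPV1]. Thus $x_Y(y)=\frac{d}{d\epsilon}e^{-\epsilon x}y|_{\epsilon=0}$ and $D=d-\iota(x_Y)$. An invariant Hermitian connection has equivariant curvature $R(x)=j(x)+R$, where $j(x)=\mathcal L_x-\nabla_{x_Y}$. The Euler form of a complex bundle is $\det(R(x)/(-2i\pi))$.

The *support* of an equivariant morphism $\Sigma:\mathcal E^+\to\mathcal E^-$ is the set where it is not invertible. Choose connections which $\Sigma$ intertwines outside a small neighborhood of its support. On $Y^g$, the form
$$\operatorname{ch}_g(\Sigma)(x)=\operatorname{Tr}(ge^{R^+(x)})-\operatorname{Tr}(ge^{R^-(x)})$$
is closed and supported in that neighborhood. Over compact sets it is the Fourier transform of a compactly supported distribution [DPV1]. Hence it has moderate growth in $x$, together with its derivatives.

On each component of $Y^g$, define
$$\operatorname{Td}_g(Y)(x)=(-2i\pi)^{-\dim_{\mathbb C}Y^g}\ {\det}_{TY^g}\frac{R(x)}{1-e^{-R(x)}}\ \ {\det}_{TY/TY^g}\big(1-g^{-1}e^{-R(x)}\big)^{-1}.$$
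Over each compact set this is defined for small $x$. The term of degree $k$ in its Taylor expansion in $R(x)$ is a closed form $\operatorname{Td}_g^{[k]}(Y)$, polynomial in $x$.

# Part 1. Abelian groups

## 2. Cycles and their infinitesimal index

### 2.1. The infinitesimal index

We recall the construction of [DPV2]. Let $Y'$ be an oriented $S$-manifold with an invariant real one-form $\omega$. The moment map $\mu$ is defined by $D\omega(x)=d\omega+\langle\mu,x\rangle$.

Call an equivariant form *admissible* if it is supported in a closed set, independent of $x$, which meets $\mu^{-1}(0)$ in a compact set. Let $\chi$ be an invariant compactly supported function equal to $1$ near that compact set. For $\alpha$ closed and admissible, put
$$I_{Y'}(\alpha)(x)=\lim_{u\to\infty}\int_{Y'}\chi\,e^{iuD\omega(x)}\alpha(x),\tag{1}$$
as a generalized function of $x$. The construction is local in $x$. For forms defined only for small $x$, it gives a germ at $0$.

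**Lemma 2.1.** *The limit exists and does not depend on $\chi$. Moreover:*

1. *$I$ is linear over smooth functions of $x$, and $I(D\beta)=0$ for admissible $\beta$.*
2. *If $\omega$ and a closed admissible $\alpha$ are given on $Y'\times[0,1]$, the two ends have the same integral.*
3. *If $\alpha$ and its derivatives have moderate growth, then $I(\alpha)$ is tempered. The infinitesimal index is then defined by $I(\alpha)(x)=\int e^{i\langle\xi,x\rangle}\operatorname{infdex}(\alpha)(\xi)\,d\xi$.*
4. *If $\alpha$ is polynomial in $x$ and $\langle\mu,\gamma\rangle\ge0$, then $\operatorname{infdex}(\alpha)$ is supported in $\{\langle\xi,\gamma\rangle\ge0\}$.*

*Proof.* Suppose $\beta$ has compact support disjoint from $\mu^{-1}(0)$. The pairing of $\int e^{iuD\omega}\beta$ with a test function involves bounded powers of $u$ and Fourier transforms of test functions at the points $u\mu(y)$. It therefore decreases rapidly with $u$.

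By Stokes' formula, the $u$-derivative of the integral in (1) is
$$-i\int d\chi\,\omega\,e^{iuD\omega}\alpha,\tag{2}$$
which is of this kind. So is the effect of changing $\chi$. The two vanishing assertions concern, up to sign, $\int d\chi\,e^{iuD\omega}\beta$ and $\int_{Y'\times[0,1]}d\chi\,e^{iuD\omega}\alpha$, which are again of this kind.

Under moderate growth, the same estimates hold for Schwartz functions. Finally, for polynomial $\alpha$, the pairing with a Fourier transform $\hat f$ involves only the derivatives of $f$ at the points $u\mu(y)$. ∎

### 2.2. Cycles

**Definition 2.2.** A *cycle* $c=(U,\omega,\Sigma)$ of $Y$ consists of an $A$-invariant open set $U$, an invariant real one-form on $U$, and an equivariant morphism on $U$, such that
$$K(c)=\operatorname{supp}\Sigma\cap\mu^{-1}(0)\cap Y_s$$
is compact. For $g\in sS$, put
$$\Theta_g(c)=I_{U^g}\big(\operatorname{ch}_g(\Sigma)\operatorname{Td}_g(Y)\big),\qquad \mathcal D_{g,k}(c)=\operatorname{infdex}\big(\operatorname{ch}_g(\Sigma)\operatorname{Td}^{[k]}_g(Y)\big).$$
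We write $c\sim\sum c_j$ if the germs $\Theta_g$ and the distributions $\mathcal D_{g,k}$ of $c$ are the sums of those of the $c_j$.

A *homotopy* is a cycle on $U\times[0,1]$. By Lemma 2.1, homotopic cycles are equivalent, and the choice of connections is irrelevant. A cycle is equivalent to its restriction to any invariant neighborhood of $K(c)$. It splits as a sum if $\Sigma$ is a direct sum, or if $K(c)$ is a disjoint union of invariant compact sets.

Suppose that a generalized function $\Theta(c)$ on $sS$ satisfies $\Theta(c)(ge^x)=\Theta_g(c)(x)$ near $x=0$ for every $g$. We then say that the germs *glue*, and define $m(c)$ by
$$\Theta(c)(st)=\sum_{\lambda\in\Lambda}m(c)(\lambda)\,t^\lambda .$$
We shall see that the germs always glue.

### 2.3. Polarized cycles

Let $c=(U,\omega,\Sigma)$ be a cycle and let $\gamma\in\mathfrak s$. Let $F=U^\gamma$ be the zero set of $\gamma_Y$ in $U$. Choose an invariant tubular neighborhood $r:U_F\to F$, identified with the complex normal bundle $\mathcal N$. Using an invariant metric, put
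$$\omega'=r^*(\omega|_F)-(\gamma_Y,\cdot\,).$$
Its moment map $\mu'$ equals $\mu$ on $F$ and satisfies $\langle\mu',\gamma\rangle=\|\gamma_Y\|^2$. In particular, $\mu'$ vanishes only at points of $F$. Whenever $(F,\omega|_F,\tau)$ is a cycle of $F$, we obtain a *polarized cycle*
$$c_\gamma(\tau)=(U_F,\omega',r^*\tau).$$

**Lemma 2.3.** *There is a cycle $c'$ on $U\setminus F$ such that $c\sim c_\gamma(\Sigma|_F)+c'$.*

*Proof.* Take an invariant function $\chi$ with compact support in $U_F$, equal to $1$ near $K(c)\cap F$. The forms $\omega_u=\omega+u\chi(\omega'-\omega)$, for $0\le u\le1$, agree outside a compact set. They therefore define a homotopy from $c$ to $c_1=(U,\omega_1,\Sigma)$.

The moment map is unchanged on $F$, so $K(c_1)\cap F=K(c)\cap F$. Near this set $\omega_1=\omega'$. Hence $K(c_1)\cap F$ is open and closed in $K(c_1)$, and
$$c_1\sim(U_F,\omega',\Sigma)+(U\setminus F,\omega_1,\Sigma).$$
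Pulling $\Sigma$ back by the contractions of the fibers of $r$ gives a homotopy from the first summand to $c_\gamma(\Sigma|_F)$. ∎

### 2.4. Explicit computations for elementary cycles

Call $c_\gamma(\tau)$ *elementary of type* $(\mathfrak h,X,\nu)$ if all points of $F$ have infinitesimal stabilizer $\mathfrak h$ and list of weights $X$, and if $H=\exp\mathfrak h$ acts on the bundles of $\tau$ by the single weight $\nu$.

Then $X$ is the list of weights of $\mathcal N=\bigoplus_a\mathcal N_a$, and none of them vanishes on $\gamma$. Let $\mathcal N_+$ be the sum of the $\mathcal N_a$ with $\langle a,\gamma\rangle>0$. We allow $\mathfrak h=0$, $\gamma=0$ and $F=U$, and then call the cycle *locally free*.

**Proposition 2.4.** *Let $c=c_\gamma(\tau)$ be elementary of type $(\mathfrak h,X,\nu)$.*

1. *Each $\mathcal D_{g,k}(c)$ is supported in $\{\langle\xi-\nu,\gamma\rangle\ge0\}$.*
2. *The germs glue, and $m(c)$ is supported in $\{\langle\lambda-\nu,\gamma\rangle\ge n_X(\gamma)\}$. Where equality holds,*
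$$m(c)(\lambda)=(-1)^{\operatorname{rk}\mathcal N_+}\,m(F,\omega|_F,\tau\otimes\det\mathcal N_+)(\lambda).$$
3. *If $a\in\Lambda\cap\mathfrak h^\perp$, then $m(c)$ and each $\mathcal D_{g,k}(c)$ are annihilated by nonzero polynomials in $\mathsf T_a$.*
4. *If $c$ is locally free, then $\mathcal D_{g,k}(c)$ is a polynomial. It is zero unless $g\in\mathcal V$ and $k\le\dim_{\mathbb C}Y-\dim S$. Moreover,*
$$m(c)(\lambda)=\sum_{st\in\mathcal V}t^{-\lambda}\sum_k\mathcal D_{st,k}(c)(\lambda).$$

*Proof.* Write $S=H\times H'$ and $x=x_1+x_2$ accordingly. The torus $H'$ acts locally freely on $F$. Choose an $A$-invariant $\mathfrak h'$-valued one-form $\theta$ on $F$ with $\theta((x_2)_F)=x_2$.

*Choice of connections.* On $TF$, on $\mathcal N$ and on the bundles of $\tau$, replace each connection $\nabla$ by $\nabla+j(\theta)$. The morphism $\tau$ still intertwines the connections wherever it did before. Now $j(x_2)=0$, while $j(x_1)=i\langle a,x_1\rangle$ on a subbundle of weight $a$. On $U_F$ use the pulled back connections and an isomorphism $TU_F\simeq r^*(TF\oplus\mathcal N)$.

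With these choices, $\operatorname{ch}_g(r^*\tau)\operatorname{Td}_g^{[k]}(Y)$ is a finite sum of terms
$$e^{i\langle\nu,x_1\rangle}f(x_1)\,r^*b.\tag{3}$$
Here $f$ is a polynomial, and $b$ is an admissible $D$-closed form on $F^g$ independent of $x$. For $\operatorname{Td}_g(Y)$ the same holds with $f$ analytic near $0$.

*Integration on $F^g$.* The generalized function $I_{F^g}(b)$ depends only on $x_2$. For $x_2\ne0$, the one-form $\eta=(x_2,\theta)$ has invertible differential $D\eta=d\eta-\|x_2\|^2$, and $b=D(\eta b/D\eta)$. Thus $I_{F^g}(b)$ is supported at $x_2=0$.

*Integration in the normal directions.* Let $\operatorname{Eul}(x_1)$ be the Euler form of $\mathcal N^g\to F^g$. We claim that
$$I_{U_F^g}(r^*b)=\lim_{\epsilon\to0^+}I_{F^g}\big(b\operatorname{Eul}(x_1+i\epsilon\gamma)^{-1}\big).\tag{4}$$
This is a form of Paradan's inversion of the Euler class [P1]. We include a proof.

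The form $r^*\operatorname{Eul}$ is cohomologous to a Thom form. For any closed admissible $\alpha$ on $F^g$, we get
$$I_{U_F^g}\big(r^*(\operatorname{Eul}\cdot\alpha)\big)=I_{U_F^g}(\operatorname{Thom}\cdot\, r^*\alpha)=I_{F^g}(\alpha).\tag{5}$$
For the second equality, deform $\omega'$ linearly to $r^*(\omega|_F)$ and integrate along the fibers. The deformation is allowed because the Thom form has compact support in the fibers.

Now $\operatorname{Eul}^{-1}$ is a finite sum of closed forms independent of $x$, multiplied by products of negative powers of the $\langle a,x_1\rangle$, $a\in X$. Choose a product $\Pi(x_1)$ of these linear forms clearing all denominators. By (5) with $\alpha=b\,\Pi\operatorname{Eul}^{-1}$, the two sides of (4) agree after multiplication by $\Pi$.

Both sides are Fourier transforms of distributions supported in $\{\langle\xi,\gamma\rangle\ge0\}$. For the left side this is Lemma 2.1(4). For the right side it follows from
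$$\langle a,x_1+i\epsilon\gamma\rangle^{-1}=-i\int_0^\infty e^{iu\langle a,x_1+i\epsilon\gamma\rangle}du\qquad(\langle a,\gamma\rangle>0),$$
applied to $a$ or to $-a$. If $\langle a,\gamma\rangle\neq0$, the derivative $\partial_a$ is injective on distributions supported in this half-space, since its kernel consists of distributions invariant along $a$. This proves (4).

Assertion (1) follows from (3) and this support property. By (3) and (4), $\mathcal D_{g,k}(c)$ is also polynomial in the directions of $\mathfrak h^\perp$. This proves assertion (3) for $\mathcal D_{g,k}(c)$.

*Gluing.* Write $g=g_0h_0$, with $g_0\in sH'$ and $h_0\in H$. Then $F^g=F^{g_0}$, and this set is nonempty for only finitely many $g_0$. The definitions give
$$\operatorname{Td}_g(Y)|_{F^g}\operatorname{Eul}^{-1}=\operatorname{Td}_g(F)\,{\det}_{\mathcal N}\big(1-g^{-1}e^{-R(x)}\big)^{-1}.$$
Consider the rational function of $h\in H_{\mathbb C}$
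$$\Psi_{g_0}(h)=h^\nu\,I_{F^{g_0}}\Big(\operatorname{ch}_{g_0}(\tau)(0)\,\operatorname{Td}_{g_0}(F)\prod_a{\det}_{\mathcal N_a}\big(1-h^{-a}g_0^{-1}e^{-R}\big)^{-1}\Big).$$
Its values lie in a finite dimensional space of generalized functions supported at $x_2=0$. By (4),
$$\Theta_g(c)(x)=\lim_{\epsilon\to0^+}\Psi_{g_0}(h_0e^{x_1+i\epsilon\gamma})(x_2).$$
Place the boundary value of each $\Psi_{g_0}$ along the coset $g_0H$. The sum is a generalized function on $sS$ with the required germs. For $a\in\Lambda\cap\mathfrak h^\perp$, the character $t^a$ takes finitely many values on its support. This completes assertion (3).

The Fourier series of the boundary value is obtained by geometric expansion. If $\langle a,\gamma\rangle<0$, the factor indexed by $a$ is a power series in $h^{-a}$ with constant term $1$. If $\langle a,\gamma\rangle>0$, it is a power series in $h^a$ with first term $\det_{\mathcal N_a}(-h^ag_0e^R)$. The product of the first terms is $(-1)^{\operatorname{rk}\mathcal N_+}$ times the Chern character of $\det\mathcal N_+$, whose $\gamma$-weight is $n_X(\gamma)$. All other terms have larger $\gamma$-weight. This proves assertion (2).

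*The locally free case.* Here $\operatorname{Td}_g^{[k]}$ is an ordinary form of degree $2k$. So $\Theta_g(c)$ is the finite sum of the $I(\operatorname{ch}_g\operatorname{Td}_g^{[k]})$, each supported at $0$. Thus the $\mathcal D_{g,k}(c)$ are polynomials, $\Theta(c)$ is supported on $\mathcal V$, and its Fourier coefficients are as stated.

Finally, let $b$ have degree $2l$ on a component of complex dimension $n$. The integral in (1) has the form $u^{n-l}\phi(ux)$, so $I(b)$ is homogeneous of degree $l-n$. Being supported at $0$, it vanishes unless $l-n\le-\dim S$. Since $l\ge k$, assertion (4) follows. ∎

## 3. The inversion formula

### 3.1. Decomposition of a cycle

The polarization can be chosen separately for each weight $\nu$.

**Proposition 3.1.** *Let $c=(U,\omega,\Sigma)$ be a cycle and let $\xi$ be regular. Then $c$ is equivalent to a finite sum of elementary cycles on open subsets of $U$, each of which is locally free or satisfies $\langle\xi-\nu,\gamma\rangle<0$.*

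*Proof.* We use induction on the number of nonzero infinitesimal stabilizers occurring in $U$. If there are none, $c$ is locally free.

Otherwise choose a maximal one, $\mathfrak h$. All points of $F=U^{\mathfrak h}$ have infinitesimal stabilizer $\mathfrak h$. Call $\gamma\in\mathfrak h$ generic if it lies in no other infinitesimal stabilizer occurring in $U$. Generic elements are dense in $\mathfrak h$ and satisfy $U^\gamma=F$.

For such a $\gamma$, Lemma 2.3 gives $c\sim c_\gamma(\Sigma|_F)+c'$. Keep only the finitely many components of $F$ meeting $K(c)$, group them according to the list $X$, and decompose $\Sigma|_F$ under $H$. This writes $c_\gamma(\Sigma|_F)$ as a finite sum of elementary cycles $c_\gamma(\tau)$.

Consider one of them, of weight $\nu$. Since $\nu$ extends to a weight of $S$ and $\xi$ is regular, we have $\xi|_{\mathfrak h}\neq\nu$. Choose a generic $\gamma'$ with $\langle\xi-\nu,\gamma'\rangle<0$. Lemma 2.3, applied to $c_\gamma(\tau)$ and $\gamma'$, gives
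$$c_\gamma(\tau)\sim c_{\gamma'}(\tau)+c''.$$
The cycles $c'$ and $c''$ live on open subsets of $U\setminus F$, where $\mathfrak h$ does not occur. The induction hypothesis applies to them. ∎

### 3.2. Statement and proof of the formula

**Theorem 3.2.** *Let $c$ be a cycle.*

1. *The germs $\Theta_g(c)$ glue.*
2. *On each alcove, $\mathcal D_{g,k}(c)$ is a polynomial. This polynomial is zero unless $g\in\mathcal V$ and $k\le\dim_{\mathbb C}Y-\dim S$.*
3. *For regular $\xi$, let $q_g^\xi$ be the polynomial equal to $\sum_k\mathcal D_{g,k}(c)$ near $\xi$, and put*
$$Q^\xi(c)(\lambda)=\sum_{st\in\mathcal V}t^{-\lambda}q^\xi_{st}(\lambda).$$
*Then $m(c)(\lambda)=Q^\xi(c)(\lambda)$ whenever $\lambda-\xi\in P(K(c))$.*

*Proof.* Shrink $U$ so that $P(U)=P(K(c))$, and decompose $c$ by Proposition 3.1. The germs of each summand glue, which proves (1).

By Proposition 2.4(1), the distributions of the summands which are not locally free vanish near $\xi$. Proposition 2.4(4) then gives (2) near $\xi$. Since $\xi$ is arbitrary and alcoves are connected, (2) follows. We also see that $Q^\xi(c)$ is the sum of the functions $m(c_j)$ over the locally free summands.

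Let $\lambda-\xi\in P(U)$. For each remaining summand,
$$\langle\lambda-\nu,\gamma\rangle=\langle\lambda-\xi,\gamma\rangle+\langle\xi-\nu,\gamma\rangle<n_X(\gamma).$$
By Proposition 2.4(2), it contributes nothing to $m(c)(\lambda)$. ∎

**Example 3.3.** Let $\gamma$ be positive on a list $X$ spanning $\mathfrak s^*$, and let $Y$ be the representation of $S$ with weights $-X$. For $s=1$, the function $m(c_\gamma(\mathbb C))$ is the partition function of $X$. We recover the range $\lambda\in\xi-Z(X)$ of [SV1].

# Part 2. Compact groups

## 4. Reduction to an abelian subgroup

### 4.1. Preliminaries

Let $G$ be any compact Lie group. We take $M$ to be an invariant open subset of a compact $G$-manifold. This includes representations, and by excision it is no restriction for index problems.

We use the following results of [At, Lectures 3 and 4].

- The index depends only on the class in $K_G^0(T_G^*M)$ and is compatible with open embeddings.
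- The external product of a transversally elliptic symbol with an elliptic one has as index the product of the indices.
- For a closed subgroup $B$ and a $B$-manifold $M'$, the isomorphism $K^0_B(T_B^*M')\simeq K^0_G(T^*_G(G\times_BM'))$ corresponds to induction of indices.
- For a Hermitian representation $W$, let $\operatorname{Bott}(W)$ be Clifford multiplication on the graded space $\bigwedge W$. For a real representation $V$, the symbol $\operatorname{Bott}(V_{\mathbb C})$ on $T^*V=V_{\mathbb C}$ has index $1$.

Put $Y=T^*M$, and let $\omega$ be the opposite of the Liouville form. Choose an invariant almost complex structure compatible with $-d\omega$. Then $TY$ is isomorphic to the pullback of $TM\otimes\mathbb C$.

**Theorem 4.1** ([BV], [PV]). *Let $A\subset G$ be closed and abelian, and let $\Sigma$ be $A$-transversally elliptic. For every $g\in A$, near $x=0$,*
$$\operatorname{index}_A(\Sigma)(ge^x)=I_{T^*M^g}\big(\operatorname{ch}_g(\Sigma)\operatorname{Td}_g(T^*M)\big)(x).$$

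The formula in [PV] has the constant $(2i\pi)^{-\dim M^g}$ and the orientation given by $d\omega$. Each differs from ours by $(-1)^{\dim M^g}$. Its integral is defined with the form $\chi-i\,d\chi\,\omega\int_0^\infty e^{iuD\omega}du$, and equals (1) by (2).

### 4.2. Highest weights

Let $T$ be a maximal torus of the identity component $G^0$. Let $\mathfrak n$ and $\bar{\mathfrak n}$ be the sums of the positive and negative root spaces, and let $N$ be the normalizer of $(T,\mathfrak n)$ in $G$. Then $G=NG^0$ and $N\cap G^0=T$.

For $s\in N$, put $S=(T^s)^0$ and let $A$ be the group generated by $s$ and $S$. Some power of $s$ lies in $S$, so $A$ is compact abelian with identity component $S$. Put
$$\mathfrak e=(1-\operatorname{Ad}s)\mathfrak t,\qquad e_s={\det}_{\mathfrak e}(1-\operatorname{Ad}s)\ne0.$$
For a $G$-transversally elliptic symbol $\Sigma$ and $\lambda\in\Lambda$, define
$$m_s(\Sigma)(\lambda)=\sum_{\pi\in\hat G}\operatorname{ind}_m(\Sigma)(\pi)\int_S\operatorname{Tr}\pi(st)\,{\det}_{\bar{\mathfrak n}}(1-st)\,t^{-\lambda}dt.\tag{6}$$
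The sum is finite, as the proof of Proposition 4.3 shows.

For a dominant weight $\kappa$ of $T$, let $N_\kappa$ be its stabilizer in $N$, and let $\pi^{\mathfrak n}_\kappa$ be the space of highest weight vectors of weight $\kappa$ in $\pi$.

**Lemma 4.2.** *If $s\in N_\kappa$, then*
$$m_s(\Sigma)(\kappa|_S)=\sum_\pi\operatorname{ind}_m(\Sigma)(\pi)\operatorname{Tr}(s\,|\,\pi_\kappa^{\mathfrak n}).$$
*If $\pi$ is irreducible and $\pi_\kappa^{\mathfrak n}\ne0$, then, summing over representatives,*
$$\operatorname{ind}_m(\Sigma)(\pi)=\frac1{|N_\kappa/T|}\sum_{s\in N_\kappa/T}\overline{\operatorname{Tr}(s\,|\,\pi^{\mathfrak n}_\kappa)}\ m_s(\Sigma)(\kappa|_S).$$

*Proof.* The product $\operatorname{Tr}\pi(st)\det_{\bar{\mathfrak n}}(1-st)$ is the supertrace of $st$ on $H^*(\mathfrak n,\pi)$. Only weights fixed by $s$ contribute, and these are determined by their restrictions to $S$.

By Kostant's theorem [Ko], the weights of $H^q(\mathfrak n,\pi)$ have the form $w(\kappa'+\rho)-\rho$, where $\kappa'$ is dominant, $\rho$ is half the sum of the positive roots, and $w$ has length $q$. They are not dominant when $q>0$. This gives the first formula.

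Since $N$ permutes the highest weights of $\pi$ transitively, for any $\pi'$ we have
$$\operatorname{Hom}_G(\pi,\pi')=\operatorname{Hom}_N(\pi^{\mathfrak n},\pi'^{\,\mathfrak n})=\operatorname{Hom}_{N_\kappa}(\pi_\kappa^{\mathfrak n},\pi'^{\,\mathfrak n}_\kappa).$$
The second formula follows by averaging over the finite group $N_\kappa/T$. ∎

### 4.3. The reduced symbol

We adapt Atiyah's reduction to the maximal torus. Use an invariant scalar product to write $\mathfrak g^*=\mathfrak s^*\oplus\mathfrak q$. Let $\mu_{\mathfrak q}$ be the $\mathfrak q$-component of the $G$-moment map on $T^*M$.

Since $\mathfrak q\simeq\mathfrak g/\mathfrak t\oplus\mathfrak e$, there is an $A$-equivariant real linear injection
$$\iota:\mathfrak q\longrightarrow W=\bar{\mathfrak n}\oplus\mathfrak e_{\mathbb C}.$$
Using the graded product of morphisms, define
$$\Sigma^\flat=\Sigma\otimes(\iota\mu_{\mathfrak q})^*\operatorname{Bott}(W).$$
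Its support meets $T_A^*M$ in $\operatorname{supp}\Sigma\cap T_G^*M$. Hence $\Sigma^\flat$ is $A$-transversally elliptic, and $c(\Sigma)=(Y,\omega,\Sigma^\flat)$ is a cycle.

**Proposition 4.3.** $m(c(\Sigma))=e_s\,m_s(\Sigma)$.

*Proof.* Let $\phi$ be a character of $A$. The morphism $\iota^*\operatorname{Bott}(W)\otimes\phi$, evaluated at the opposite of the moment map of $T^*(G/A)$ on the fiber over the base point, defines an invariant elliptic symbol $\beta$ on $G/A$. The isotypic components of its spaces of sections are finite dimensional. Frobenius reciprocity therefore gives Bott's formula [Bo], with virtual dimensions:
$$\dim\big(\pi\otimes\operatorname{index}\beta\big)^G=\dim\big(\pi\otimes{\textstyle\bigwedge}W\otimes\phi\big)^A.$$
This vanishes for all but finitely many $\pi$.

Identify $M\times G/A$ with $G\times_AM$. Over the base point of $G/A$, the set $T^*_G(M\times G/A)$ is identified with $T_A^*M$, because the two moment maps must be opposite. On this set the external product of $\Sigma$ and $\beta$ becomes $\Sigma^\flat\otimes\phi$. The induction and product properties give
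$$\dim\big(\operatorname{index}_A(\Sigma^\flat)\otimes\phi\big)^A=\sum_\pi\operatorname{ind}_m(\Sigma)(\pi)\,\dim\big(\pi\otimes{\textstyle\bigwedge}W\otimes\phi\big)^A .$$
Thus $\operatorname{index}_A(\Sigma^\flat)=\sum_\pi\operatorname{ind}_m(\Sigma)(\pi)\,\pi\otimes\bigwedge W$, each character of $A$ occurring in finitely many terms. The supertrace of $st$ on $\bigwedge W$ is $e_s\det_{\bar{\mathfrak n}}(1-st)$. We conclude by Theorem 4.1. ∎

## 5. The index theorem

### 5.1. The formula and its exact range

For $(p,\eta)\in T^*M$ and small $\epsilon\ne0$, the point $\exp_p(\epsilon\eta)$ of $M$ has the same stabilizer in $A$ and the same list of weights as $(p,\eta)$. Here we use an invariant metric. Therefore regular points and vertices can be read on $M$, and $P(Y_s)$ is the polyhedron $P_s$ of the introduction.

For regular $\xi$, put $Q_s^\xi(\Sigma)=e_s^{-1}Q^\xi(c(\Sigma))$. Explicitly,
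$$Q_s^\xi(\Sigma)(\lambda)=\frac1{e_s}\sum_{g=st\in\mathcal V}t^{-\lambda}\Big[\operatorname{infdex}\Big(\operatorname{ch}_g(\Sigma^\flat)\sum_{k\le\dim M-\dim S}\operatorname{Td}_g^{[k]}(T^*M)\Big)\Big]^\xi(\lambda).\tag{7}$$
The bracket denotes the polynomial which agrees with the distribution on the alcove of $\xi$; it exists by Theorem 3.2. By homotopy invariance and locality, (7) depends only on the $K$-theory class of $\Sigma$ and is compatible with open embeddings.

**Theorem 5.1.** *Let a compact Lie group $G$ act on $M$. Let $s\in N$, and let $v\in\mathfrak s^*$ be regular.*

1. *If $v\in P_s$, then for every $G$-transversally elliptic symbol $\Sigma$ and every $\lambda\in\Lambda$,*
$$m_s(\Sigma)(\lambda)=Q_s^{\lambda-v}(\Sigma)(\lambda).$$
2. *If $v\notin P_s$, this equality fails for some $G$-transversally elliptic symbol on $M$ and some $\lambda\in\Lambda$.*
3. *Suppose that the points with finite stabilizer in $T$ are dense in $M$. Then every $P_s$ is a neighborhood of $0$. If $\pi\in\hat G$ has $\kappa$ as a highest weight, then for any regular points $\xi_s\in\kappa|_S-P_s$,*
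$$\operatorname{ind}_m(\Sigma)(\pi)=\frac1{|N_\kappa/T|}\sum_{s\in N_\kappa/T}\overline{\operatorname{Tr}(s\,|\,\pi^{\mathfrak n}_\kappa)}\ Q_s^{\xi_s}(\Sigma)(\kappa|_S).$$

**Remark 5.2.** The assumption in (3) can always be met. Replace $M$ by $M\times V$, with $V$ a faithful representation, and multiply $\Sigma$ by $\operatorname{Bott}(V_{\mathbb C})$. The index does not change. Note also that (2) concerns $m_s(\Sigma)$ on the whole lattice: it does not assert that $\lambda$ is dominant.

*Proof of (1) and (3).* Assertion (1) follows from Theorem 3.2 and Proposition 4.3. Under the assumption of (3), each $X_p$ spans $\mathfrak s_p^*$, since otherwise a circle would act trivially near $p$. As $X_p=-X_p$, each of the finitely many zonotopes $Z(X_p)$ is a neighborhood of $0$. The formula follows from (1) and Lemma 4.2. ∎

### 5.2. Proof that the range is exact

Fix a regular $v\notin P_s$. For a cycle $c$, put
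$$\operatorname{err}(c)(\lambda)=m(c)(\lambda)-Q^{\lambda-v}(c)(\lambda).$$
Call $y\in Y_s$ *bad* if $v|_{\mathfrak s_y}\notin Z(X_y)$. By Theorem 3.2, $\operatorname{err}(c)=0$ if $K(c)$ has no bad point.

**Lemma 5.3.** *With the notations of Lemma 2.3, suppose that $f=\operatorname{err}(c_\gamma(\Sigma|_F))$ is nonzero and that $\langle\cdot,\gamma\rangle$ is bounded below on its support. Then $\operatorname{err}(c)\ne0$.*

*Proof.* Otherwise $f=-\operatorname{err}(c')$. By Proposition 3.1, $c'$ is a sum of elementary cycles $c_j$ whose stabilizers $\mathfrak h_j$ do not contain $\gamma$. Choose $a_j\in\Lambda\cap\mathfrak h_j^\perp$ with $\langle a_j,\gamma\rangle>0$.

The map $\mathcal D\mapsto(\lambda\mapsto[\mathcal D]^{\lambda-v}(\lambda))$ commutes with lattice translations, and multiplication by $t^{-\lambda}$ commutes with them up to scalars. By Proposition 2.4(3), some nonzero polynomial $p_j(\mathsf T_{a_j})$ annihilates $\operatorname{err}(c_j)$. So $\prod_jp_j(\mathsf T_{a_j})f=0$.

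Each factor preserves the space of functions on whose support $\langle\cdot,\gamma\rangle$ is bounded below. It is injective there, as one sees from the first nonzero value on a line $\lambda+\mathbb Za_j$. Hence $f=0$, a contradiction. ∎

*Proof of Theorem 5.1(2).*

*Step 1: the symbols.* Choose a bad point $p\in M$ with $\mathfrak h=\mathfrak s_p$ of maximal dimension. Choose a rational $\gamma\in\mathfrak h$ such that
$$\langle v,\gamma\rangle>n_{X_p}(\gamma),\qquad Y^\gamma=Y^{\mathfrak h}.\tag{8}$$
This is possible because the first condition defines a nonempty open cone, and the second excludes finitely many proper subspaces.

Let $B=G_p$, and let $L$ be the centralizer of $\gamma$ in $G$. It contains $T$ and $A$. By the slice theorem and excision, we may assume that $M=G\times_BV$. Then $Y\simeq G\times_B(\mathfrak b^\perp\times V_{\mathbb C})$.

For a representation $E$ of $B$, let $\Sigma_E$ be the symbol given by $\operatorname{Bott}(V_{\mathbb C})\otimes E$. Its support meets $T_G^*M$ in $Gp$, and its index is $\operatorname{Ind}_B^GE$. Put $F=Y^\gamma$ and
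$$f=\operatorname{err}\big(c_\gamma(\Sigma_E^\flat|_F)\big).$$
We shall choose $E$ so that Lemma 5.3 applies.

*Step 2: the support of $f$.* The compact manifold $(G/B)^\gamma$ is a finite union of open $L$-orbits $Lg_iB/B$, with $g_0=1$. Accordingly $F=\bigsqcup F_i$, where
$$F_0=T^*M_0,\qquad M_0=L\times_{B\cap L}V^\gamma .$$
The elements $\gamma_i=g_i^{-1}\cdot\gamma$ lie in $\mathfrak b$. For $i\ne0$, they are not conjugate to $\gamma$ under $B$.

By maximality, a bad point of $F$ has infinitesimal stabilizer exactly $\mathfrak h$. So a point of $F\cap Y_s$ is bad if and only if $v|_{\mathfrak h}$ lies outside the zonotope of its $\mathfrak h$-weights. This condition is locally constant. It holds throughout $F_0\cap Y_s$, by (8), since the $\gamma$-weights are constant on $F_0$.

The part of the cycle without bad points contributes zero to $f$. Near the bad points, all points of $F$ have infinitesimal stabilizer $\mathfrak h$, so the remaining part is a sum of elementary cycles polarized by $\gamma$. Write $f=\sum f_i$ according to the $F_i$. By Proposition 2.4(1) and (2),
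$$f_i(\lambda)\ne0\implies\langle\lambda,\gamma\rangle\ge\ell_i(E)-C.\tag{9}$$
Here $\ell_i(E)$ is the least weight of $\gamma_i$ in $E$, and $C$ does not depend on $E$.

*Step 3: the choice of $E$.* Fix a faithful unitary representation of $G$, and put $(x,x')=-\operatorname{Tr}(xx')$ on $\mathfrak g$. Scale $\gamma$ so that its eigenvalues lie in $i\mathbb Z$. If $\mathcal U_n$ is the eigenspace for $in$, then $\zeta=\prod_n(\det\mathcal U_n)^n$ is a character of $L$ with weight $(\gamma,\cdot)$.

Let the subscripts $\pm$ denote the parts of positive and negative $\gamma$-weight. Consider the character of $B\cap L$
$$\psi=\det(V_{\mathbb C})_-\otimes\det(T_pM\otimes\mathbb C)_+.$$
For large $k$, the weight of $\zeta^{-k}\psi^{-1}$ is negative on the coroots of the roots of $B^0$ positive on $\gamma$. It is zero on the coroots of the roots vanishing on $\gamma$.

Highest weight theory therefore gives a representation of $B^0(B\cap L)$, irreducible under $B^0$, whose space of least $\gamma$-weight is the line $\zeta^{-k}\psi^{-1}$. Let $E$ be its induction to $B$. Its extremal weights are the $B$-conjugates of the weight of that line, so
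$$\ell_i(E)=-k\max_{b\in B}(b\cdot\gamma,\gamma_i)+O(1).\tag{10}$$
For $i\ne0$, this maximum is strictly less than $(\gamma,\gamma)$. Likewise $(b\cdot\gamma,\gamma)<(\gamma,\gamma)$ uniformly for $b\notin B^0(B\cap L)$. Hence, for large $k$, the space of least $\gamma$-weight in $E$ is still the line $\zeta^{-k}\psi^{-1}$.

*Step 4: a nonzero value.* Let $\Sigma_L$ be the $L$-transversally elliptic symbol on $M_0$ given by $\operatorname{Bott}(V^\gamma_{\mathbb C})$. Its index is $L^2(Lp)$. Form $\Sigma_L^\flat$ for the group $L$, using $T$, $\mathfrak n^\gamma$ and $s$. The $G$-moment map sends $F_0$ into $\mathfrak l^*$, so
$$\Sigma_E^\flat|_{F_0}=\Sigma_L^\flat\otimes{\textstyle\bigwedge}\big((V_{\mathbb C})_+\oplus(V_{\mathbb C})_-\oplus W_+\oplus W_-\big)\otimes E .$$
Let $\tau$ be the summand of least $\gamma$-weight, and let $\ell$ be that weight. On $F_0$, the bundle $\mathcal N_+$ is associated with $(T_pM\otimes\mathbb C)_+$. By our choice of $\psi$, up to a shift of grading,
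$$\tau\otimes\det\mathcal N_+=\Sigma_L^\flat\otimes\phi,\qquad\phi=\zeta^{-k}\det W_-\in\hat A.$$

Take $\lambda=\phi|_S$. As $\gamma$ acts trivially on the bundles of $\Sigma_L^\flat$, we have $\langle\lambda,\gamma\rangle=\ell+n_{X_p}(\gamma)$. By (8), $\langle\lambda-v,\gamma\rangle<\ell$. Thus the terms $Q^{\lambda-v}$ in $f_0(\lambda)$ vanish, by Proposition 2.4(1). Proposition 2.4(2) and Proposition 4.3, applied to $L$, give
$$f_0(\lambda)=\pm\phi(s)\,e_s\,m_s(\Sigma_L)(0).$$

By Lemma 4.2, $m_s(\Sigma_L)(0)$ is the trace of $s$ on the locally constant functions on $Lp$. This is the number of components of $Lp$ preserved by $s$. It is positive, because an element of $sS$ fixes $p$. Hence $f_0(\lambda)\neq0$.

Finally, $\langle\lambda,\gamma\rangle=-k(\gamma,\gamma)+O(1)$. By (9) and (10), $f_i(\lambda)=0$ for $i\ne0$ once $k$ is large. So $f\ne0$, and (9) gives the support condition of Lemma 5.3. Therefore $\operatorname{err}(c(\Sigma_E))\ne0$. ∎

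### 5.3. Examples

**Linear actions of a torus.** Let $G$ be a torus acting on a complex vector space, with a list of weights $X$ spanning $\mathfrak g^*$. Take $s=1$. Then $\Sigma^\flat=\Sigma$, the vertices are the toric vertices of $X$, and $P_1=Z(X\cup-X)$. The form $\operatorname{Td}_g$ is a function of $x$, whose Taylor series acts on the infinitesimal index as a twisted Todd operator. Letting $v$ tend to $0$ and replacing $g$ by $g^{-1}$, we obtain the main theorem of [DPV1].

For $X=[1,1]$ and the Bott symbol, the multiplicity function is $\delta_0$. On the alcove $(0,1)$, the Box spline of $X\cup-X$ is $\frac23-\xi^2+\frac12\xi^3$, and the Todd operator acts as $1-\partial^2/6$. This gives
$$Q^\xi_1(\lambda)=\tfrac12(\lambda+1)(\lambda-1)(\lambda-2).$$
It agrees with $\delta_0$ exactly at $-1,0,1,2$, which are the integers in $(0,1)+[-2,2]$.

**A disconnected group.** Let $O(2)$ act on the circle, and let $\Sigma$ be the zero symbol, whose index is $L^2(S^1)$. For $s=1$, formula (7) gives $Q_1=1$. For a reflection $s$, the torus $S$ is trivial and $e_s=2$. Each of the two fixed points has $\operatorname{ch}_s(\Sigma^\flat)=2$ and $\operatorname{Td}_s=\frac12$, so $Q_s=1$. The trivial representation and the determinant thus have multiplicities $\frac12(1+1)=1$ and $\frac12(1-1)=0$. The identity component alone does not distinguish them.
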